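# Cyclic Higgs bundles and P-alternating surfaces: short proofs of the correspondence and of rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rungi and Tamburelli showed that cyclic $\mathrm{SL}(2m+1,\mathbb R)$-Higgs bundles correspond to isotropic $\mathbf P$-alternating surfaces in para-complex hyperbolic space. Under a hypothesis on divisors, they also showed that the holonomy map of these surfaces is an immersion. We give short proofs of both results. The correspondence comes from one formula, $d=\nabla+\tau\Psi$, read in both directions. The immersion theorem comes from one integration by parts, and needs neither the divisor hypothesis nor irreducibility.

## 1. Statements

Throughout, $m\ge1$ and $n=2m+1$.

### 1.1 Surfaces

Write $\mathbb R_\tau^n=\mathbb R^n\oplus(\mathbb R^n)^*$, with
$$\tau(x,\alpha)=(x,-\alpha),\qquad g\big((x,\alpha),(y,\beta)\big)=\tfrac12\big(\alpha(y)+\beta(x)\big).$$
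The group $\mathrm{GL}(n,\mathbb R)$ acts by $A\cdot(x,\alpha)=(Ax,\alpha\circ A^{-1})$. Para-complex hyperbolic space $\mathbb H=\mathbb H_\tau^{2m}$ is the quotient of the quadric $\{g(\zeta,\zeta)=-1\}$ by the scalar matrices $\mathbb R^*$. Its tangent space at $[\zeta]$ is $\{\zeta,\tau\zeta\}^\perp$. It carries the metric $g$, the para-complex structure $\mathbf P=\tau$, and the form $\omega=g(\cdot,\tau\cdot)$.

Following [RT, §3.1], an immersion $\sigma$ of a connected oriented surface into $\mathbb H$ is *isotropic $\mathbf P$-alternating*, or simply *alternating*, if there is an orthogonal splitting
$$\sigma^*T\mathbb H=\mathscr L_1\oplus\dots\oplus\mathscr L_{2m}$$
into plane bundles, with $\mathscr L_1$ the tangent plane of the surface, such that:

- **(a)** $g$ is positive definite on $\mathscr L_j$ for odd $j$, and $\tau\mathscr L_j=\mathscr L_{n-j}$;
- **(b)** the Levi-Civita connection maps sections of $\mathscr L_j$ into $\mathscr L_{j-1}\oplus\mathscr L_j\oplus\mathscr L_{j+1}$;
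- **(c)** its blocks $\eta_j(Y):\mathscr L_{j-1}\to\mathscr L_j$ are conformal, possibly zero, for every tangent vector $Y$.

The isotropy condition $\omega|_{\mathscr L_j}=0$ follows from (a) and orthogonality.

A para-complex hyperbolic subspace is one cut out by a nondegenerate $\tau$-invariant linear subspace. We call $\sigma$ *full* if it lies in no such subspace of real codimension $4$. This is the hypothesis under which [RT] defines the holomorphic data of $\sigma$. It is automatic for $m=1$.

### 1.2 Higgs bundles

Let $X$ be a connected Riemann surface with canonical bundle $K$. A *cyclic Higgs bundle* consists of holomorphic line bundles $L_j$ and holomorphic maps $\gamma_j:L_j\to L_{j+1}K$, for $j\in\mathbb Z/n$, such that
$$L_0=\mathcal O,\quad L_1=K^{-1},\quad L_{-j}=L_j^{-1},\quad \gamma_0=1,\quad\gamma_{-1-j}=\gamma_j,$$
and none of $\gamma_1,\dots,\gamma_{m-1}$ is identically zero. Isomorphisms are isomorphisms of these data.

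Put $E=\bigoplus L_j$ and $\phi=\sum\gamma_j$. Then $\phi$ is symmetric for the bilinear form $Q$ that pairs $L_j$ with $L_{-j}$.

Let $H=\bigoplus h_j$ be a Hermitian metric with $h_{-j}=h_j^{-1}$, and let $\nabla$ be its Chern connection. We call $(E,\phi,H)$ a *cyclic harmonic bundle* if $D=\nabla+\phi+\phi^*$ is flat. This is Hitchin's equation $F_\nabla+[\phi,\phi^*]=0$. In holomorphic frames it reads
$$\partial_z\partial_{\bar z}\log h_j=|\gamma_{j-1}|^2\frac{h_j}{h_{j-1}}-|\gamma_j|^2\frac{h_{j+1}}{h_j}\qquad(1\le j\le m),\tag{1}$$
where $h_0=1$ and $h_{m+1}=h_m^{-1}$.

For closed $X$, call $(E,\phi)$ *graded-stable* if every proper nonzero $\phi$-invariant sum of some of the $L_j$ has negative degree. Every stable cyclic Higgs bundle is graded-stable. Graded stability is also the stability criterion used in [RT, §4.1]; see Remark 1.

### 1.3 Results

**Theorem 1 (correspondence).** *On any connected Riemann surface $X$ there is a bijection between*

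- *isomorphism classes of cyclic harmonic bundles, and*
- *pairs $(\sigma,\rho)$ up to $\mathrm{SL}(n,\mathbb R)$, where $\rho:\pi_1X\to\mathrm{SL}(n,\mathbb R)$ is a representation and $\sigma:\widetilde X\to\mathbb H$ is a conformal, full, $\rho$-equivariant alternating surface.*

*Under this bijection, $\rho$ is the holonomy of $D$. The splitting of $\sigma^*T\mathbb H$ is unique. The bundle $\mathscr L_j$, with its connection and the metric $(-1)^{j+1}g$, is $L_j$ with its Chern connection and the metric $2\operatorname{Re}h_j$. Moreover $\eta_{j+1}=\gamma_j$. In particular, the $\eta_j$ are holomorphic and the structure equations of $\sigma$ are (1).*

*If $X$ is closed, these classes are also in bijection with isomorphism classes of graded-stable cyclic Higgs bundles.*

This contains Theorems A and B of [RT] and the bijection of [RT, §5.2].

**Theorem 2 (the holonomy map is an immersion).** *Let $\Sigma$ be a closed oriented surface of genus at least $2$. Let $(\sigma_t,\rho_t)$ be a smooth family of full equivariant alternating surfaces $\widetilde\Sigma\to\mathbb H$. Suppose that $[\rho_t]$ has zero derivative at $t=0$, meaning that $\dot\rho=0$ after conjugation by a smooth path. Then there are smooth paths $A_t\in\mathrm{SL}(n,\mathbb R)$ and $f_t\in\mathrm{Diff}_0(\Sigma)$, starting at the identity, such that*
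$$(A_t\cdot\sigma_t\circ f_t,\ A_t\rho_tA_t^{-1})$$
*has zero derivative at $t=0$.*

This is Theorem D of [RT], in the precise form given in [RT, §5.3], without the hypothesis $(\eta_2)\prec\dots\prec(\eta_{m+1})$ on divisors.

### 1.4 Previous proofs, and what is new

Theorem 1 is due to Rungi and Tamburelli, who follow Nie's work [N] on pseudo-hyperbolic spaces. Their proof uses bicomplex Higgs bundles, explicit moving frames and a computation of the Gauss–Codazzi equations.

Rigidity statements like Theorem 2 have been proved in three main ways.

1. **Cyclic surfaces.** Labourie [L] treated the cyclic locus of the Hitchin component through a Pfaffian system. Li and Zhang [LZ, Theorem 1.1] extended this to irreducible cyclic surfaces for all complex semisimple groups, and to admissible variations on noncompact surfaces. They need no divisor hypothesis. Their rigidity section takes about a dozen pages, after an analysis of infinitesimal automorphisms.
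2. **Second variation of area.** Nie [N] and Rungi–Tamburelli [RT] combine the second variation formula with the Dai–Li maximum principle for systems [DL]. This is where the divisor hypothesis enters.
3. **The joint moduli space.** Collier, Toulisse and Wentworth [CTW, Theorem G] obtain a symplectic immersion at stable cyclic Higgs bundles in their open stratum. They first construct the moduli space of Higgs bundles over Teichmüller space and study an indefinite Hermitian form on it.

The contribution here is the proofs. The main new step is Lemma 3: the skew-Hermitian, off-diagonal part of the variation satisfies a Bochner equation on its own, and the variation of the complex structure drops out of that equation. The lemma uses no root systems, a priori estimates, Hodge theory, moduli spaces or stability, and it has no case distinctions.

For Theorem 1, the simplification is that the positive half of the splitting is the graph of a metric on $\mathbb R^n$. This metric is the harmonic metric, so the structure equations need not be computed.

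Several ingredients are borrowed. Decomposing a variation by degree and integrating by parts goes back to Labourie [L]. The Bochner identity is the one behind the uniqueness of harmonic metrics [C]. Formula (4) below is a real form of the para-complexification in [RT]. The induction in §3.3 is a frame-free version of the one in [N] and [RT].

We use no result of the papers listed in 1–3. The only deep input is the Hitchin–Simpson theorem, which is needed even to define the holonomy of a Higgs bundle. It enters only in the last sentence of Theorem 1. We do not treat the separate applications in [RT, Theorems C and E].

## 2. The rigidity lemma

Let $E=\bigoplus_{j\in\mathbb Z/n}L_j$ be an orthogonal sum of Hermitian bundles over a closed surface $\Sigma$. An endomorphism has *degree $k$* if it maps each $L_j$ to $L_{j+k}$. Write $b_k$ for the degree $k$ part of an endomorphism $b$. Taking adjoints reverses degrees.

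Consider a smooth family of connections
$$D_t=\nabla_t+\Psi_t,\qquad \Psi_t=\phi_t+\phi_t^*.$$
Here $\nabla_t$ is unitary and preserves each $L_j$. The form $\phi_t$ has degree $1$ and is of type $(1,0)$ for a smoothly varying complex structure $J_t$. We drop the index $t$ at $t=0$, and a dot denotes the derivative there.

**Lemma 3.** *Suppose that $\phi$ is holomorphic and that $\dot D=D\xi$ for a section $\xi$ of $\operatorname{End}E$. Write $\xi=s+a$, with $s$ Hermitian and $a$ skew-Hermitian. Then*
$$p=\xi-a_0-s_1-s_{-1}\quad\text{satisfies}\quad Dp=0.$$

*Proof.* Locally $\phi=\Phi\,dz$ with $\nabla_{\bar z}\Phi=0$. Differentiating $\phi_t\circ J_t=i\phi_t$ gives $2i\,\dot\phi(\partial_{\bar z})=\phi(\dot J\partial_{\bar z})$. Hence $\dot\phi(\partial_{\bar z})=\mu\Phi$ for a function $\mu$.

The skew-Hermitian and Hermitian parts of $D\xi=\dot D$ are
$$\nabla a+[\Psi,s]=\dot\nabla,\qquad \nabla s+[\Psi,a]=\dot\phi+\dot\phi^*.$$
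Put $w=a-a_0$ and $u=s-s_{-1}$. Evaluate the first equation on $\partial_z$ and discard its part of degree $0$. Evaluate the second on $\partial_{\bar z}$ and discard its part of degree $-1$. Since $1\ne-1$ in $\mathbb Z/n$, we get
$$\nabla_zw+[\Phi,u]=0,\qquad \nabla_{\bar z}u+[\Phi^*,w]=\mu\Phi.\tag{2}$$
As $[\Phi,\mu\Phi]=0$, it follows that
$$\nabla_{\bar z}\nabla_zw=-[\Phi,\nabla_{\bar z}u]=[\Phi,[\Phi^*,w]].$$
With $\langle b,c\rangle=\operatorname{tr}(bc^*)$, this gives
$$\partial_{\bar z}\langle\nabla_zw,w\rangle=|\nabla_zw|^2+|[\Phi^*,w]|^2.\tag{3}$$
The form $\langle\nabla_zw,w\rangle\,dz$ is globally defined, so Stokes' theorem gives $\nabla_zw=0$ and $[\Phi^*,w]=0$. Since $w^*=-w$, also $\nabla_{\bar z}w=0$ and $[\Phi,w]=0$. Thus $Dw=0$.

Now (2) says that $[\Phi,u]=0$ and that $\nabla_{\bar z}u$ has degree $1$. So $r=u-s_1$ satisfies $[\Phi,r]=0$ and $\nabla_{\bar z}r=0$. Since $r=s-s_1-s_{-1}$ is Hermitian, taking adjoints gives $Dr=0$. Finally, $p=w+r$. ∎

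## 3. Proof of Theorem 1

### 3.1 Two preliminaries

**Horizontal lifts.** Let $\hat\sigma$ be a lift of a map $\sigma:\widetilde X\to\mathbb H$ to the quadric. It is *horizontal* if $\vartheta=g(d\hat\sigma,\tau\hat\sigma)$ vanishes.

We have $d\vartheta=-2\sigma^*\omega$. Acting on $\hat\sigma$ by a function $\lambda:\widetilde X\to\mathbb R^*$ adds $d\log|\lambda|$ to $\vartheta$. So if $\sigma^*\omega=0$, a horizontal lift exists and is unique up to a constant in $\mathbb R^*$.

Along a horizontal lift, the Levi-Civita connection of $\mathbb H$ is $d$ followed by orthogonal projection to $\{\hat\sigma,\tau\hat\sigma\}^\perp$. This is the usual description for a hypersurface and for its quotient by a group of isometries.

**Graphs of metrics.** Let $H$ be a Euclidean metric on the trivial bundle $V=\widetilde X\times\mathbb R^n$, viewed as a map $V\to V^*$. Then $d=\nabla+\Psi$, where $\nabla$ is metric and $\Psi=-\frac12H^{-1}dH$ is self-adjoint.

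Identify $v\in V$ with $(v,Hv)\in\mathbb R^n_\tau$. Then $\mathbb R^n_\tau=V\oplus\tau V$ orthogonally, and $g=H\oplus(-H)$. Since $d(Hv)=H(\nabla v-\Psi v)$, the trivial connection on $V\oplus\tau V$ is
$$\boxed{\,d=\nabla+\tau\Psi\,}\tag{4}$$
where $\nabla$ and $\Psi$ are extended to commute with $\tau$.

Conversely, let $W\subset\mathbb R_\tau^n$ be a positive definite subspace of dimension $n$ with $W\perp\tau W$. It is transverse to the null subspace $(\mathbb R^n)^*$, so it is the graph of a linear map $H$. The condition $W\perp\tau W$ makes $H$ symmetric, and positivity makes it a Euclidean metric.

### 3.2 From bundles to surfaces

Let $(E,\phi,H)$ be a cyclic harmonic bundle. The identity $H(x,y)=Q(x,\bar y)$ defines a $\nabla$-parallel conjugation on $E$ that exchanges $L_j$ and $L_{-j}$. Since $\phi$ is $Q$-symmetric, $\bar\phi=\phi^*$. So $\Psi=\phi+\phi^*$ and $D$ preserve the real subbundle $V$. Put
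$$e=1\in L_0,\qquad V_j=V_{n-j}=V\cap(L_j+L_{-j}).$$

Orient $V=\mathbb Re\oplus V_1\oplus\dots\oplus V_m$ using $e$ and the isomorphisms $L_j\to V_j$, $x\mapsto x+\bar x$, for $1\le j\le m$. Let $\mathrm{vol}$ be the resulting unit volume form. It is $D$-parallel because $\operatorname{tr}\Psi=0$.

Over $\widetilde X$ we may therefore identify $(V,D,\mathrm{vol})$ with $(\mathbb R^n,d,\det)$, uniquely up to $\mathrm{SL}(n,\mathbb R)$. The deck group then acts through the holonomy $\rho$. Define
$$\hat\sigma=\tau e,\qquad \mathscr L_j=\tau^{j+1}V_j\quad(0\le j\le n).\tag{5}$$

Then $\hat\sigma$ is $\rho$-equivariant and $g(\hat\sigma,\hat\sigma)=-1$. By (4), $d\hat\sigma=\Psi e$. Since $\gamma_0=1$, this is a conformal isomorphism $T\widetilde X\to\mathscr L_1$. So $\hat\sigma$ is a horizontal lift of a conformal immersion $\sigma$.

The indices $j$ and $n-j$ have opposite parity. Hence $\mathscr L_1,\dots,\mathscr L_{2m}$ split $\{e,\tau e\}^\perp$ orthogonally and satisfy (a).

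For a section $x$ of $L_j$, put $\iota_jx=\tau^{j+1}(x+\bar x)$. Formula (4) gives
$$d(\iota_jx)=\iota_{j-1}(\phi^*x)+\iota_j(\nabla x)+\iota_{j+1}(\phi x)\qquad(1\le j\le 2m).$$
This proves (b). It also shows that the isomorphisms $\iota_j:L_j\to\mathscr L_j$ give the identifications stated in Theorem 1. In particular $\eta_{j+1}(Y)=\gamma_j(Y)$ is complex linear, which proves (c).

The derivatives of $\hat\sigma$ of order $j\le m$ lie in $\mathscr L_0\oplus\dots\oplus\mathscr L_j$. Their $\mathscr L_j$-components are $\eta_j(Y_j)\cdots\eta_2(Y_2)\,d\hat\sigma(Y_1)$. Hence:

> **(∗)** Where $\gamma_1\cdots\gamma_{m-1}\ne0$, the derivatives of $\hat\sigma$ of orders $0,\dots,j$ span $\mathscr L_0\oplus\dots\oplus\mathscr L_j$, for each $j\le m$. At the remaining points, which are isolated, the span for $j=m$ has smaller dimension.

So a $\tau$-invariant linear subspace containing the image of $\hat\sigma$ is all of $\mathbb R_\tau^n$, and $\sigma$ is full.

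### 3.3 From surfaces to bundles

Let $(\sigma,\rho)$ be as in Theorem 1. We show that $\sigma$, with any splitting satisfying (a)–(c), has the form (5).

**The metric.** Choose a horizontal lift $\hat\sigma$. Put $e=\tau\hat\sigma$, $\mathscr L_0=\mathbb R\hat\sigma$ and $\mathscr L_n=\mathbb Re$. Since $d\hat\sigma$ takes values in $\mathscr L_1$ and $de$ in $\mathscr L_{n-1}$, condition (b) shows that $d$ is tridiagonal on $\mathscr L_0\oplus\dots\oplus\mathscr L_n$.

By (a) and §3.1, the sum of the $\mathscr L_j$ with $j$ odd is the graph of a Euclidean metric $H$. Identify this sum with $V$, and put $V_j=\tau^{j+1}\mathscr L_j=V_{n-j}$. Then
$$V=V_0\oplus\dots\oplus V_m,\qquad V_0=\mathbb Re,\qquad V_{m+1}=V_m.$$

In (4), the term $\nabla$ preserves the odd and even sums, while $\tau\Psi$ exchanges them. So $\nabla$ preserves each $V_j$, and $\Psi$ consists of blocks
$$\beta_j:V_j\to V_{j+1}\qquad(0\le j\le m)$$
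together with the adjoints of $\beta_0,\dots,\beta_{m-1}$. The block $\beta_m$ is self-adjoint.

Flatness of $d$ means $d_\nabla\Psi=0$ and $F_\nabla+\Psi\wedge\Psi=0$. Taking blocks gives
$$d_\nabla\beta_j=0,\qquad \beta_j(\partial_{\bar z})\beta_{j-1}(\partial_z)=\beta_j(\partial_z)\beta_{j-1}(\partial_{\bar z})\qquad(1\le j\le m).\tag{6}$$

**The line bundles.** Extend $H$ to $E=V\otimes\mathbb C$, both as a Hermitian metric and as a bilinear form $Q$. Give $E$ the holomorphic structure $\nabla^{0,1}$. We use two facts, for $1\le j\le m$.

- An isotropic line subbundle of $V_j\otimes\mathbb C$ is $\nabla$-parallel. Indeed, it is its own $Q$-orthogonal there, and its sections satisfy $Q(\nabla x,x)=0$.
- By (c), $\beta_j(Y)$ maps isotropic vectors to isotropic vectors for real $Y$. This is a polynomial identity in $Y$, so it also holds for complex $Y$.

We construct isotropic line subbundles $L_j\subset V_j\otimes\mathbb C$, for $1\le j\le m$, such that $\beta_j(\partial_{\bar z})L_j=0$.

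Let $L_1$ be spanned by $\ell=\partial_z\hat\sigma=\beta_0(\partial_z)e$. It is isotropic because $\sigma$ is conformal. By (6), $\beta_1(\partial_{\bar z})\ell=\beta_1(\partial_z)\bar\ell$. This vector is therefore real as well as isotropic, so it is zero.

Suppose $L_j$ has been constructed and $j<m$. Then $\beta_j|_{L_j}$ is a $d_\nabla$-closed $(1,0)$-form, so it is holomorphic.

It is not identically zero. Otherwise $\beta_j\equiv0$ by conjugation, and $\bigoplus_{i\le j}(V_i\oplus\tau V_i)$ is a constant subspace by (4). The image of $\hat\sigma$ would then lie in any one fibre of $\bigoplus_{i<m}(V_i\oplus\tau V_i)$, contradicting fullness.

So the image of $\beta_j|_{L_j}$ extends across its isolated zeros to an isotropic line subbundle $L_{j+1}$. By (6) and continuity, $\beta_{j+1}(\partial_{\bar z})L_{j+1}=0$. This completes the induction.

For $x\in L_m$, the form $H(\beta_mx,x)$ is both real and of type $(1,0)$, so it vanishes. Thus $\beta_m$ maps $L_m$ to $\overline{L_m}$.

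**The Higgs field.** Put $L_0=\mathbb Ce$ and $L_{-j}=\overline{L_j}$, with indices modulo $n$. The form $Q$ identifies $L_{-j}$ with $L_j^{-1}$, preserving metrics and connections.

We have shown that the $(1,0)$-part of each $\beta_j$ has degree $1$ and its $(0,1)$-part has degree $-1$. This property passes to adjoints. So $\phi=\Psi^{1,0}$ has degree $1$, and it is $Q$-symmetric because $\Psi$ is.

The degree $1$ part of $d_\nabla\Psi=0$ says that $\phi$ is holomorphic. Its component $\gamma_0$ is nowhere zero, and so identifies $L_1$ with $K^{-1}$. Since $\nabla+\phi+\phi^*=d$ is flat, $(E,\phi,H)$ is a cyclic harmonic bundle on $\widetilde X$, and (5) holds.

**Uniqueness and descent.** By (∗), continuity and (a), the splitting is determined by $\sigma$. The only choice made was therefore the horizontal lift.

Replacing $\hat\sigma$ by $\lambda\cdot\hat\sigma$ replaces $(e,H)$ by $(\lambda e,\lambda^{-2}H)$ and leaves the lines $L_j\subset\mathbb C^n$ unchanged. It thus multiplies the constant form $\mathrm{vol}$ by $\lambda^{-n}$. Since $n$ is odd, exactly one horizontal lift has $\mathrm{vol}=\det$. We call it the *normalized* lift.

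By uniqueness, the normalized lift and all its data are $\rho$-equivariant. So the harmonic bundle descends to $X$, with holonomy $\rho$. By (5), the constructions of §3.2 and §3.3 are mutually inverse.

### 3.4 Closed surfaces

We use the Hitchin–Simpson theorem ([H]; [S, Theorem 1]) in its graded form, which is also a case of the theorem for quiver bundles in [AG].

> On a closed Riemann surface, a cyclic Higgs bundle has a diagonal metric $\bigoplus h_j$ of determinant one solving Hitchin's equation if and only if it is graded-stable. This metric is unique.

The general theorem is stated with graded polystability. Here that is the same as graded stability, because at most one arrow $\gamma_j$ vanishes and so $(E,\phi)$ has no graded decomposition.

If $(h_j)$ is a solution, so is $(h_{-j}^{-1})$, because $\gamma_{-1-j}=\gamma_j$. Uniqueness gives $h_{-j}=h_j^{-1}$. This proves the last assertion of Theorem 1. ∎

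## 4. Proof of Theorem 2

We assume only that $(t,x)\mapsto\sigma_t(x)$ and $t\mapsto\rho_t$ are smooth. The induced complex structures $J_t$ are then smooth. We first check that the remaining data are smooth, even at zeros of the $\gamma_j$. This step is unnecessary if a smooth family is defined to include its splitting.

**Lemma 4.** *The normalized lifts $\hat\sigma_t$, the metrics $H_t$ and the lines $L_{j,t}$ are smooth in $(t,x)$.*

*Proof.* Choose a smooth family of horizontal lifts. It suffices to prove smoothness of $H_t$ and $L_{j,t}$ for these, since the normalizing constant is then smooth in $t$.

By (∗), the set $U$ of pairs $(t,x)$ with $\gamma_1\cdots\gamma_{m-1}\neq0$ is open, and the splitting is smooth on $U$. Hence so are $H_t$, $\phi_t$ and the $L_{j,t}$.

Around any $(t_0,x_0)$, choose a closed disc $B$ with $\{t\}\times\partial B\subset U$ for $t$ near $t_0$. Since $\phi_t$ is holomorphic, $H_t|_B$ is a $J_t$-harmonic map to the Hadamard manifold $\mathrm{GL}(n,\mathbb R)/\mathrm O(n)$. Its boundary values are smooth in $t$. We use two standard facts about this Dirichlet problem.

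- Solutions are unique, because the squared distance between two solutions is subharmonic [SY].
- The linearized operator is elliptic and self-adjoint, with quadratic form $\int_B(|\nabla s|^2+|[\Psi,s]|^2)$. This is positive on nonzero $s$ vanishing on $\partial B$, so the operator is invertible on Hölder spaces with zero boundary values.

The implicit function theorem and uniqueness show that $H_t|_B$ is smooth in $(t,x)$. So $\nabla_t$ is smooth. The lines $L_{j,t}$ are obtained by $\nabla_t$-parallel transport from a point of $\partial B$, so they are smooth too. ∎

*Proof of Theorem 2.* After conjugating, assume $\dot\rho=0$.

For $1\le j\le m$, the $L_{j,t}$ form a Hermitian line bundle over $\Sigma\times(-\varepsilon,\varepsilon)$. Choose unitary isomorphisms $L_j\to L_{j,t}$, smooth in $t$ and equal to the identity at $t=0$. Together with their conjugates and $e\mapsto e_t$, they define maps $G_t:\widetilde\Sigma\to\mathrm{SL}(n,\mathbb R)$ with $G_0=I$ and
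$$\hat\sigma_t=G_t\cdot\hat\sigma,\qquad G_t(cx)=\rho_t(c)\,G_t(x)\,\rho(c)^{-1}\quad(c\in\pi_1\Sigma).$$

Since $\dot\rho=0$, the derivative $\xi=\dot G$ descends to a real, trace-free section of $\operatorname{End}E$ over $\Sigma$. The connections $D_t=G_t^{-1}\circ d\circ G_t$ have the form required in §2, and $\dot D=D\xi$. By Lemma 3,
$$\xi=p+b,\qquad b=a_0+s_1+s_{-1},\qquad Dp=0.$$

Conjugation reverses degrees, so $a_0$ and $s_1+s_{-1}$ are real. Both are trace-free. Hence $p$ is a constant element of $\mathfrak{sl}(n,\mathbb R)$ commuting with $\rho$.

The real skew map $a_0$ preserves $\mathbb Re$, so $a_0e=0$. Therefore $be=b^*e$, and this vector $v$ lies in $V_1$. The infinitesimal action of $b$ on $\hat\sigma=(e,-He)$ is
$$b\cdot\hat\sigma=(be,\,Hb^*e)=(v,Hv)\in\mathscr L_1 .$$
So $b\cdot\hat\sigma=d\hat\sigma(Y)$ for a smooth vector field $Y$ on $\Sigma$, and
$$\tfrac{d}{dt}\big|_{t=0}\,\hat\sigma_t=p\cdot\hat\sigma+d\hat\sigma(Y).$$
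Take $A_t=\exp(-tp)$, and let $f_t$ be the flow of $-Y$. Then $A_t\cdot\sigma_t\circ f_t$ and $A_t\rho_tA_t^{-1}$ have zero derivative at $t=0$. ∎

## 5. Remarks

**1. Stability and isomorphisms.** In [RT], graded stability is treated as equivalent to stability. The two can differ, and the bijection must be read with the graded notion.

For example, take $m=4$, a nonzero holomorphic cubic differential $q$, and
$$(L_1,\dots,L_4)=(K^{-1},K,\mathcal O,K^{-1}),\qquad(\gamma_1,\dots,\gamma_4)=(q,1,1,q).$$
No arrow vanishes identically, so this bundle is graded-stable. The shift $j\mapsto j+3$ is a nonscalar automorphism, so it is not stable. Theorems 1 and 2 cover such bundles as well as all stable ones.

For stable bundles, our notion of isomorphism agrees with isomorphism of the underlying Higgs bundles. Such an isomorphism is unique up to scale, so it is homogeneous of some degree $k$. It is also proportional to its inverse $Q$-transpose, which has degree $-k$. As $n$ is odd, $k=0$. After scaling it to be $1$ on $L_0$, it is an isomorphism of the data.

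**2. The Gauss map** ([RT, Theorem F]). The Gauss map of $\sigma$ is given by the negative definite subspace $\mathscr L_0\oplus\mathscr L_2\oplus\dots\oplus\mathscr L_{2m}=\tau V$, which is the graph of $-H$. As a map to $\mathrm{SL}(n,\mathbb R)/\mathrm{SO}(n)$, it is therefore $H$ itself. It is harmonic because $\phi$ is holomorphic. It is conformal because $\phi^2$ has nonzero degree, so $\operatorname{tr}\phi^2=0$.

**3. The differential $q_{2m+1}$.** By (4), $\partial_z^n\hat\sigma=(\nabla_z+\tau\Phi)^n\tau e$. Since $\nabla e=0$, the only term of this expansion that pairs nontrivially with $e$ is $\Phi^ne$. Hence
$$g(\partial_z^n\hat\sigma,\tau\hat\sigma)\,dz^n=(\gamma_1\cdots\gamma_{m-1})^2\gamma_m=q_{2m+1}.$$
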